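\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}

\newenvironment{sketch}{\begin{proof}[Proof Sketch]}{\end{proof}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\comp}{\mathbb{CC}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathfrak{R}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\bcp}{\textsc{Min-Max BCP}}

\title{Balanced Connected Partition with Individual Costs: A Constant Maximin Share on Every Graph}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Balanced Connected Partition with Individual Costs}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Approximation algorithms analysis}
\keywords{connected partition, crown decomposition, maximin share, chores}
\nolinenumbers
\hideLIPIcs

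\begin{document}
\maketitle

\begin{abstract}
Suppose that $k$ agents have to share the vertices of a connected graph, that each must receive a connected part, and that each has her own additive cost function. The \emph{maximin share} of an agent is the optimum of \textsc{Min-Max Balanced Connected Partition} under her costs. We prove that every connected graph has a partition in which every agent pays at most an absolute constant times her maximin share, and that such a partition can be found in expected polynomial time. To our knowledge, no factor independent of $k$ was known for general graphs. The constant-factor approximation of Casel, Friedrich, Issac, Niklanovits and Zeif covers the case in which all agents have the same costs.

We apply their balanced crown decomposition to the mean of the cost functions and combine it with a new expansion theorem. This theorem merges the expansions of many agents into a single one that has a different agent at every head. It loses a constant factor in the load and nothing in the number of parts.
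\end{abstract}

\section{Introduction}

When a road network, a building or a field is divided among several workers, each of them should receive a contiguous piece, and no piece should be too much work. The usual model is a graph whose vertices are the tasks; it is used, for instance, to distribute tasks among robots~\cite{zhou}. Workers are rarely interchangeable, however. A steep street may be easy for one vehicle and slow for another. We ask whether connected pieces can still be balanced when every worker measures the tasks in her own way.

A \emph{connected partition} of a graph $G=(V,E)$ is a partition of $V$ into sets that induce connected subgraphs. Given vertex weights and a number $k$, the problem \textsc{Min-Max Balanced Connected Partition} (\bcp) asks for a connected partition into $k$ parts whose heaviest part is as light as possible. It goes back to work on trees by Kundu and Misra~\cite{kundu}. On general graphs, the first approximation ratio independent of $k$ is the ratio $3$ of Casel, Friedrich, Issac, Niklanovits and Zeif~\cite{bcd}. In this line of work all parts are measured by one weight function.

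Now let each of $k$ agents have a cost function $c_j\colon V\to\mathbb N_0$. A \emph{connected allocation} is a sequence $V_1,\dots,V_k$ of disjoint sets that cover $V$, each of them empty or connected. Minimizing $\max_j c_j(V_j)$ admits no finite approximation ratio unless $\mathsf P=\mathsf{NP}$. Indeed, already for $k=2$, deciding whether the optimum is zero amounts to the $\mathsf{NP}$-hard problem of finding two disjoint connected subgraphs with prescribed vertices~\cite{hof}. The standard benchmark from fair division is instead the \emph{maximin share}~\cite{budish,chores},
\[
\MMS_j=\min_{\calP}\ \max_{P\in\calP}c_j(P),
\]
where $\calP$ ranges over the connected partitions into at most $k$ parts. This is the optimum of \bcp{} for $c_j$: what agent $j$ might have to pay if all others were like her. The problem we study is the following.
\begin{description}
\item[\textsc{Connected Chore Division}:] Given a connected graph and $c_1,\dots,c_k$, find a connected allocation with $c_j(V_j)\le\rho\cdot\MMS_j$ for all $j$, for a factor $\rho$ that is as small as possible.
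\end{description}
Giving everything to one agent achieves $\rho=k$. It is not clear that anything much better exists, since the agents' optimal partitions may use the graph in unrelated ways. Averaging the costs does not reduce the problem to \bcp{} either. Take a star with $k$ groups of $k-1$ leaves, where agent $j$ has cost $1$ on the leaves of group $j$ and cost $0$ elsewhere. Every maximin share is $1$, but under the mean cost the part containing the center costs at least $(k-1)^2/k$.

The obstacle in this example is a \emph{crown}: a small set of vertices, the \emph{heads}, that separates many light components. The \emph{balanced crown decomposition} of~\cite{bcd} shows that, for one weight function, crowns are the only obstacle. Outside the crown, the graph splits into connected parts of similar weight. Inside it, each component is either attached to a head or made a part of its own, and an \emph{expansion} decides which.

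With individual costs, each agent proposes her own expansion, but can serve at most one head. Choosing a random agent at each head and following her proposal there may leave a constant fraction of the components unattached. We cannot afford this, because every unattached component uses up an agent, and there may be no agent to spare. Our main task is to merge the proposals without any loss in the number of parts.

\subsection{Our Contribution}

\begin{enumerate}
\item \textbf{A constant maximin share on every graph}: \textsc{Connected Chore Division} always has a solution with $\rho=4\cdot10^5$. More precisely, if every agent submits any connected partition into at most $k$ parts, then we compute, in expected polynomial time, an allocation in which she pays at most $4\cdot 10^5$ times the cost of her most expensive part (\cref{thm:main}). Together with the algorithm of~\cite{bcd}, this gives a constant factor in expected polynomial time from the costs alone.
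\item \textbf{Agent Expansion}: If there are at least $30$ times as many agents as heads, then their expansions can be merged into one with distinct agents at the heads (\cref{thm:exp}). Loads grow by a constant factor, and the number of unattached components is at most the agents' average, rounded up.
\item \textbf{Shared Crown Decomposition}: One balanced crown decomposition, computed for the mean cost, serves all agents at once (\cref{thm:crown}). This holds although it need not be a crown decomposition for any single one of them.
\end{enumerate}
Our constant is large and we have not optimized it. We do not improve the ratio for identical costs, and we do not decide whether $\rho=1$ is always possible on trees.

\subsection{Related work}

Maximin shares were defined by Budish~\cite{budish}. Items with costs are called \emph{chores}. On complete graphs, where connectivity is no restriction, Aziz et al.~\cite{aziz} obtained $\rho=2$, and Huang and Segal-Halevi~\cite{huang} obtained $13/11$. A factor below $44/43$ is impossible even there~\cite{feige}.

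Chore division on a graph was introduced by Bouveret, Cechl\'arov\'a and Lesca~\cite{chores}, who treated paths and stars. Xiao, Qiu and Huang~\cite{xqh} achieved $\rho=1$ on further classes of trees and found the tight ratio for three agents on cycles. These are the closest results on our problem that we know. For goods, where agents want to receive much, exact maximin shares exist on trees~\cite{bouveret}. Constant fractions were shown for cycles~\cite{lt}, for graphs excluding an induced star~\cite{lonc}, and for several more classes by Bla\v zej et al.~\cite{blazej}, who ask for a constant on all graphs. We answer the counterpart of their question for chores.

Crown decompositions originate in kernelization~\cite{chor}. Versions with larger components are due to Kumar and Lokshtanov~\cite{kumar} and to Xiao~\cite{xiao}. Casel et al.~\cite{bcd} added the balanced partition of the body, and expansions with a different demand at each head appear in~\cite{combining}. All of these use a single weight function.

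From~\cite{bcd} we take the decomposition, and also the idea that the weight of the crown pays for the parts spent on the heads. We round fractional assignments with the theorem of Shmoys and Tardos~\cite{st}, which extends that of Lenstra, Shmoys and Tardos~\cite{lst}. Our choice of agents is a randomized rounding with alterations. One of its tests compares each contribution only with the smaller ones, an idea from the work of Chekuri, Quanrud and Torres~\cite{cqt} on packing programs; see also~\cite{bkns}.

\section{Agent Expansion}\label{sec:exp}

We begin with the bipartite core of the problem. Complete proofs for this section are in Appendix~\ref{app:exp}. Throughout, $\Pr_j$ and $\E_j$ refer to a uniformly random agent $j\in[k]$.

\begin{definition}[expansion instance]\label{def:inst}
An \emph{expansion instance} with bound $L>0$ consists of a bipartite graph between \emph{heads} $H$ and \emph{items} $\calQ$, together with the following data.
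\begin{enumerate}
\item Every agent $j\in[k]$ has a \emph{plan}. For each item $q$, she either \emph{detaches} $q$, or she \emph{attaches} it and \emph{hosts} it at a head $o_j(q)\in N(q)$. She has costs $a_j(q)\ge0$, with $a_j(q)=0$ if she detaches $q$. At each head, the items she hosts cost her at most $L$ in total.
\item Every item $q$ has a \emph{home} $g(q)\in N(q)$. With $\bar a(q)=\E_j\,a_j(q)$, we have $\bar a(g^{-1}(u))\le L$ for every head $u$.
\end{enumerate}
\end{definition}

\begin{definition}[agent expansion]
An \emph{agent expansion} is an injective map $\iota\colon H\to[k]$ together with an assignment of some items to heads. An item $q$ may be assigned to $u$ only if $u\in N(q)$ and $\iota(u)$ attaches $q$. The \emph{load} of $u$ is the total $a_{\iota(u)}$-cost of the items assigned to it.
\end{definition}

Let $p_q=\Pr_j[j\text{ detaches }q]$, so that the average agent detaches $\sum_q p_q$ items. We will need to do slightly better than this average at heads where it is driven by a minority. Call $q$ \emph{rare} if $1-p_q\le 1/32$, and \emph{common} otherwise. The \emph{score} of agent $j$ at head $u$ is
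\[
\sigma_u(j)=|\{q\text{ common}: g(q)=u,\ j\text{ detaches }q\}|-|\{q\text{ rare}: j\text{ hosts }q\text{ at }u\}|.
\]
Let $\bar\sigma_u$ be the mean of the $k$ scores at $u$, and let $\mu_u$ be the $\lceil k/2\rceil$-th smallest of them. The \emph{bonus} of $u$ and the \emph{value} of the instance are
\[
\gamma_u=\tfrac12\max\{0,\bar\sigma_u-\mu_u\},\qquad \val=\sum_{q\in\calQ}p_q-\sum_{u\in H}\gamma_u .
\]

\begin{theorem}[agent expansion]\label{thm:exp}
Consider an expansion instance with bound $L$ and $k\ge30|H|$, and an integer $b\ge\val$. An agent expansion with all loads at most $2500L$ and at most $b$ unassigned items exists and can be computed in expected polynomial time.
\end{theorem}

The theorem follows by rounding a fractional version, in which an item may be split among the heads allowed for it and may remain partly unassigned.

\begin{lemma}[fractional agent expansion]\label{lem:frac}
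If $k\ge30|H|$, one can sample in expected polynomial time a fractional agent expansion whose loads are always at most $2462L$ and whose total unassigned amount has expectation at most $\val$.
\end{lemma}

\begin{sketch}
Each head draws a candidate agent independently, with a bias towards low scores. A common item goes to its home, unless the agent there finds it far more costly than the average agent does. In that case it is sent to the head at which her own plan hosts it, and it ends up with whichever of the two agents finds it cheaper. This comparison keeps the expected load of a head constant, no matter which agent sits there. A head at which something goes wrong gets a replacement, who is chosen after the items for that head are known.

To first order, the unassigned amount is a constant plus the sum of the scores, and the bias pays for the replacements. Two errors remain, each caused by a pair of agents: a sent item may meet an agent who detaches it, and a rare item may be taken twice. We pay for both by letting every head take small fractions of items that other plans host there. This needs only constant extra capacity.
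\end{sketch}

\section{Shared Crown Decomposition}\label{sec:crown}

We now return to a connected graph $G=(V,E)$. Complete proofs for this section are in Appendix~\ref{app:crown}. We call nonnegative rational costs $c_1,\dots,c_k$ \emph{normalized} if every agent $j$ comes with a connected partition $\calP_j$ into at most $k$ parts, each of $c_j$-cost at most $1$. Then $c_j(v)\le1$ for every vertex $v$, and $c_j(V)\le k$. We write $\bar c=\E_j\,c_j$, and $\comp(C)$ for the set of components of $G[C]$.

\begin{definition}[shared crown decomposition]\label{def:crown}
A \emph{shared crown decomposition} consists of a partition of $V$ into possibly empty sets $C,H,R$, a partition $\calR$ of $R$ into connected sets, and an expansion instance with heads $H$, items $\comp(C)$ and the adjacency of $G$, such that:
\begin{enumerate}
\item $\bar c(X)<93$ for every $X\in\comp(C)\cup\calR$;
\item $k\ge30|H|$;
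\item the instance has bound $121$, and $a_j(Q)=c_j(Q)$ whenever $j$ attaches $Q$;
\item $\val+|H|+|\calR|\le k$.
\end{enumerate}
\end{definition}

Condition~4 says that there are enough agents for the heads, the body parts and the unassigned components.

\begin{theorem}[shared crown decomposition]\label{thm:crown}
Given normalized costs with $c_j(V)>31$ for all $j$, a shared crown decomposition can be computed in polynomial time.
\end{theorem}

\begin{sketch}
Take a balanced crown decomposition for the mean cost. Agent $j$ derives her plan from $\calP_j$: roughly, she detaches the components that are expensive for her or contain one of her parts, and she follows her parts to attach the others. She then attaches up to eight more components at every head.

The difficulty is condition~4. One part of $\calP_j$ may contain many heads, whereas we spend one agent on each head. So every head has to save one part on average. It does so if many agents attach their eight extra components there, or if its crown is costly for the agents in a way that is not already counted by detached components. In the remaining case, a minority of the agents detaches many components at that head, and the saving comes from the bonus.
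\end{sketch}

\section{Applications to Connected Chore Division}\label{sec:appl}

The two structures together give our main result. Complete proofs for this section are in Appendix~\ref{app:appl}.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph. Suppose that every agent $j\in[k]$ has nonnegative rational costs $c_j$ and is given with a connected partition into at most $k$ parts, each of cost at most $T_j$. Then a connected allocation with $c_j(V_j)\le4\cdot10^5\,T_j$ for all $j$ exists and can be computed in expected polynomial time. If $|V|\ge k$, all $V_j$ can be chosen nonempty.
\end{theorem}

\begin{sketch}
Compute a shared crown decomposition and an agent expansion for it. Each head, with its assigned components, goes to its agent. The body parts and the unassigned components have constant mean cost, and there are at most $k-|H|$ of them. Hall's theorem matches them to the other agents.
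\end{sketch}

\begin{corollary}\label{cor:mms}
Every instance of \textsc{Connected Chore Division} has a solution with factor $4\cdot10^5$. A solution with factor $24\cdot10^5$ can be computed in expected polynomial time.
\end{corollary}

In tasks such as street cleaning the costs lie on the edges. The connected edge sets of a graph are the connected vertex sets of its line graph, so we obtain the following at once.

\begin{corollary}
\Cref{cor:mms} also holds when the edges of a connected graph are allocated, every agent must receive a connected set of edges, and maximin shares are defined by connected edge partitions.
\end{corollary}

\appendix

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$ and $x_+=\max\{x,0\}$, and $\one[\cdot]$ is the indicator of an event. Costs and weights extend additively to sets and to families of disjoint sets. For a vertex set $X$, we denote by $N(X)$ the set of its neighbors outside $X$. An expression $o_j(q)=u$ is false if $j$ detaches $q$. Besides Hall's theorem, we use three published results.

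\begin{theorem}[balanced crown decomposition~\cite{bcd}]\label{thm:bcd}
Let $G=(V,E)$ be connected, with positive integer weights $w$, and let $\lambda\ge2$ be an integer with $w(V)\ge\lambda$. In polynomial time one can compute a partition of $V$ into possibly empty sets $C,H,R$, a partition $\calR$ of $R$, and a map $f\colon\comp(C)\to H$ such that:
\begin{enumerate}
\item no edge joins $C$ and $R$;
\item every $Q\in\comp(C)$ has $w(Q)<\lambda$ and $f(Q)\in N(Q)$;
\item every $u\in H$ has $w(u)+w(f^{-1}(u))\ge\lambda$;
\item every $X\in\calR$ is connected and has $\lambda\le w(X)\le3\lambda-3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{bcd}]\label{thm:three}
\bcp{} with positive integer weights has a polynomial-time $3$-approximation.
\end{theorem}

\begin{theorem}[Shmoys and Tardos~\cite{st}]\label{thm:st}
Suppose that each pair of a bin $u$ and an item $q$ has a nonnegative size and a price. Let $z_{uq}\ge0$ satisfy $\sum_u z_{uq}=1$ for every $q$. In polynomial time one can assign every item $q$ to one bin $u$ with $z_{uq}>0$, so that the total price is at most that of $z$, and the load of each bin $u$ is at most its load under $z$ plus the largest size of a pair $(u,q)$ with $z_{uq}>0$.
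\end{theorem}

\section{Agent Expansion}\label{app:exp}

We prove \cref{lem:frac} and then \cref{thm:exp}. Scale the costs so that $L=1$. If $H=\varnothing$ there are no items, so assume $H\ne\varnothing$ and hence $k\ge30$. Put
\[
\alpha=1152=32\cdot36,\qquad x_{uq}=\Pr\nolimits_j[o_j(q)=u],\qquad s_q=\sum_u x_{uq}=1-p_q .
\]
Averaging the bound on the plans gives, for every head $u$,
\begin{equation}\label{eq:plan}
\sum_q\E_j\big[a_j(q)\,\one[o_j(q)=u]\big]\le1 .
\end{equation}

Let $q$ be common. An agent $j$ who attaches $q$ is \emph{cheap} for $q$ if $a_j(q)\le\alpha\bar a(q)$, and \emph{costly} otherwise. Let $y_{uq}=\Pr_j[j\text{ is costly for }q\text{ and }o_j(q)=u]$. Markov's inequality and $s_q>36/\alpha$ give
\begin{equation}\label{eq:cheap}
\sum_u y_{uq}\le\frac1\alpha,\qquad \Pr\nolimits_j[j\text{ is cheap for }q]\ge\frac{35}\alpha .
\end{equation}
From~\eqref{eq:plan} we get, for every head $u$,
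\begin{equation}\label{eq:y}
\sum_{q\text{ common}}\alpha\,\bar a(q)\,y_{uq}\le1 .
\end{equation}
We say that $j$ \emph{sends $q$ from $u$ to $v$} if $q$ is common, $g(q)=u$, agent $j$ is costly for $q$, and $o_j(q)=v\ne u$.

\subsection{Choosing the agents}

For each head $u$, fix a set $B_u$ of $\lceil k/2\rceil$ agents with the smallest scores $\sigma_u$.

\paragraph*{Step I: Draw}
Independently, each head $u$ draws a \emph{candidate} $J_u$. With probability $1/2$ the candidate is uniform in $[k]$, and otherwise she is uniform in $B_u$. An agent outside $B_u$ is drawn with probability $\frac1{2k}$. An agent in $B_u$ is drawn with probability between $\frac5{4k}$ and $\frac3{2k}$.

\paragraph*{Step II: Test}
For distinct heads $u,v$, let $S_{uv}$ be the set of items that $J_u$ sends from $u$ to $v$. Define
\[
d_{uv}=\bar a(S_{uv}),\qquad
t_{uv}=a_{J_v}(S_{vu})+\sum_{q\in S_{uv}}a_{J_u}(q)\,\one[a_{J_v}(q)>a_{J_u}(q)],
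\]
and put $d_{vv}=0$. The head $u$ \emph{fails} if at least one of the following holds, and it \emph{passes} otherwise.
\begin{description}
\item[(T1)] $J_u=J_v$ for some $v\ne u$.
\item[(T2)] For some $v$ with $d_{uv}>0$, the sum of $d_{u'v}$ over all heads $u'$ with $d_{u'v}\le d_{uv}$ exceeds $1$.
\item[(T3)] $\sum_{v\ne u}t_{uv}>125$.
\end{description}
Every head $u$ that passes gets $\iota(u)=J_u$.

\paragraph*{Step III: Replace}
The \emph{duty} $D_v$ of a failed head $v$ consists of the common items with home $v$ and of the sets $S_{uv}$ for all heads $u$ that passed. The failed heads are treated in a fixed order. Head $v$ gets an agent $\iota(v)$ chosen uniformly among those $j\in B_v$ who have not been placed yet and satisfy $a_j(D_v)\le8$.

\begin{lemma}\label{lem:replace}
Every choice in Step~III is among at least $k/5$ agents, and $\iota$ is injective.
\end{lemma}
\begin{proof}
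Fix a failed head $v$. Among the heads that passed, consider one with the largest $d_{uv}$. Since (T2) does not hold for it, the values $d_{uv}$ of all passed heads sum to at most $1$. Hence $\bar a(D_v)\le2$, and fewer than $k/4$ agents have $a_j(D_v)>8$. At most $|H|\le k/30$ agents have been placed. This leaves at least $k/2-k/4-k/30\ge k/5$ agents. Passed heads have distinct candidates by (T1), so $\iota$ is injective.
\end{proof}

\begin{lemma}\label{lem:fail}
A head $u$ fails with probability at most $1/10$. This remains true if we condition on $J_u=j$, or on $J_{u_0}=j'$ for another head $u_0$, or on both with $j\ne j'$.
\end{lemma}
\begin{proof}
Under each of these conditions and for each $v\ne u$, the event $J_u=J_v$ has probability at most $\frac3{2k}$. Thus (T1) has probability at most $\frac{3|H|}{2k}\le\frac1{20}$.

For (T2) and (T3), we fix arbitrary values of $J_u$ and $J_{u_0}$; the other cases follow by averaging. (If $u$ is the only head, it never fails.)

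\emph{Test (T2).} The items in $S_{u'v}$ are hosted at $v$ by $J_{u'}$, who is costly for them. Hence $d_{u'v}\le1/\alpha$ always. Every item has one home, so by~\eqref{eq:y} the heads $u'\notin\{u,u_0\}$ satisfy
\[
\sum_{u'}\E\,d_{u'v}\le\frac32\sum_{q\text{ common}}\bar a(q)\,y_{vq}\le\frac3{2\alpha}.
\]
Fix $v$ with $d:=d_{uv}>0$. The sum in (T2) is $\sum_{u'}d_{u'v}\one[d_{u'v}\le d]$. The heads $u$ and $u_0$ contribute at most $2/\alpha$ to it. The other terms are independent and lie in $[0,d]$, so their sum has mean at most $\frac3{2\alpha}$ and variance at most $\frac{3d}{2\alpha}$. For the total to exceed $1$, this sum must exceed its mean by more than $1/2$. By Chebyshev's inequality, that has probability at most $6d/\alpha$. Since $\sum_v d_{uv}\le\bar a(g^{-1}(u))\le1$, a union bound shows that (T2) has probability at most $6/\alpha<\frac1{100}$.

\emph{Test (T3).} Each of the two summands of $t_{uv}$ is bounded by the cost of what one agent hosts at one head. Hence $t_{uu_0}\le2$. Now sum over $v\notin\{u,u_0\}$. The first summands have total expectation at most $3/2$, by~\eqref{eq:plan} and because every item has one home. For $q\in S_{uv}$, Markov's inequality gives
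\[
a_{J_u}(q)\cdot\Pr[a_{J_v}(q)>a_{J_u}(q)]\le\tfrac32\,\bar a(q).
\]
So the second summands have total expectation at most $\frac32\bar a(g^{-1}(u))\le\frac32$. Altogether $\sum_v t_{uv}$ has expectation at most $5$, and (T3) has probability at most $\frac1{25}$.

Finally, $\frac1{20}+\frac1{100}+\frac1{25}=\frac1{10}$.
\end{proof}

\begin{lemma}\label{lem:marg}
For distinct heads $u,v$ and agents $j,j'$:
\begin{enumerate}
\item $\Pr[\iota(u)=j]$ is at least $\frac9{20k}$. It is at least $\frac1k$ if $j\in B_u$, and at most $\frac1{2k}$ if $j\notin B_u$.
\item $\Pr[\iota(u)=j,\ \iota(v)=j']$ is at most $\frac7{k^2}$. It is at least $\frac1{5k^2}$ if $j\ne j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cref{lem:fail}, $\Pr[\iota(u)=j]\ge\frac9{10}\Pr[J_u=j]$. This gives both lower bounds in statement~1. The upper bound holds because replacements come from $B_u$.

If $j\ne j'$, then with probability at least $\frac1{4k^2}\left(1-\frac2{10}\right)=\frac1{5k^2}$ we have $J_u=j$, $J_v=j'$ and both heads pass.

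For the upper bound in statement~2, note that a failed head gets any given agent with probability at most $5/k$, whatever happened before (\cref{lem:replace}). We distinguish whether none, one or both of $u,v$ fail. Using \cref{lem:fail}, the probability is at most
\[
\Big(\frac3{2k}\Big)^2+2\cdot\frac3{2k}\cdot\frac1{10}\cdot\frac5k+\frac1{10}\Big(\frac5k\Big)^2=\frac{25}{4k^2}.\qedhere
\]
\end{proof}

\subsection{Assigning the items}

For a rare item $q$, a head $u$ and an agent $j$ who hosts $q$ at a head other than $u$, define
\[
\varphi_{uq}(j)=32\cdot\Pr\nolimits_{j'}[o_{j'}(q)=u\text{ and }a_{j'}(q)\ge a_j(q)].
\]
For all other agents let $\varphi_{uq}(j)=0$.

\paragraph*{Step IV: Claim}
The heads claim items as follows.
\begin{description}
\item[(C1)] Head $u$ claims in full every item that $\iota(u)$ hosts at $u$.
\item[(C2)] Head $u$ claims the fraction $\varphi_{uq}(\iota(u))$ of every rare item $q$.
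\item[(C3)] Head $u$ claims the fraction $\alpha y_{uq}$ of every common item $q$ for which $\iota(u)$ is cheap.
\item[(C4)] A failed head $u$ claims in full every item of $D_u$ that $\iota(u)$ attaches.
\item[(C5)] A passed head $u$ claims in full every common item with home $u$ for which $J_u$ is cheap.
\item[(C6)] Suppose that $u$ and $v$ passed, $q\in S_{uv}$, and $J_v$ attaches $q$. Then $q$ is claimed in full by $v$ if $a_{J_v}(q)\le a_{J_u}(q)$, and by $u$ otherwise.
\end{description}
If the claims on an item sum to more than $1$, we scale them down to sum to $1$. A head makes a positive claim on $q$ only if its agent attaches $q$, and only if it is the home of $q$ or some plan hosts $q$ there. So the result is a fractional agent expansion.

\begin{lemma}\label{lem:load}
Every load is at most $2462$.
\end{lemma}
\begin{proof}
Let $j=\iota(u)$. Rule (C1) contributes at most $1$. For (C2) we have
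\[
a_j(q)\,\varphi_{uq}(j)\le32\,\E_{j'}\big[a_{j'}(q)\one[o_{j'}(q)=u]\big],
\]
so it contributes at most $32$ by~\eqref{eq:plan}. Rule (C3) contributes at most $\sum_q\alpha\bar a(q)\cdot\alpha y_{uq}\le\alpha$ by~\eqref{eq:y}. If $u$ failed, (C4) contributes at most $8$. If $u$ passed, (C5) contributes at most $\alpha\,\bar a(g^{-1}(u))\le\alpha$, and (C6) contributes at most $\sum_v t_{uv}\le125$. The total is at most $1+32+2\alpha+125=2462$.
\end{proof}

Let $U_q$ be the unassigned fraction of item $q$.

\begin{lemma}\label{lem:common}
If $q$ is common, then $\E\,U_q\le\Pr[\iota(g(q))\text{ detaches }q]$.
\end{lemma}
\begin{proof}
Let $u=g(q)$. Suppose first that $\iota(u)$ attaches $q$. If $u$ failed, then $q$ is claimed in full by (C4). If $u$ passed and its agent is cheap for $q$ or hosts $q$ at $u$, then $q$ is claimed in full by (C5) or (C1). Otherwise $q\in S_{uv}$ for some $v$, and $q$ is claimed in full by (C4) or (C6), unless $\iota(v)$ detaches it.

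If $\iota(u)$ detaches $q$, we use the claims of (C3), which sum to at most $1$ by~\eqref{eq:cheap}. Together,
\begin{align*}
U_q\le{}&\one[\iota(u)\text{ detaches }q]\\
&+\sum_{v\ne u}\one[\iota(u)\text{ sends }q\text{ from }u\text{ to }v,\ \iota(v)\text{ detaches }q]\\
&-\sum_{v\ne u}\alpha y_{vq}\,\one[\iota(u)\text{ detaches }q,\ \iota(v)\text{ is cheap for }q].
\end{align*}
By \cref{lem:marg}, the term for $v$ in the first sum has expectation at most $7y_{vq}p_q$. An agent who detaches $q$ is not cheap for it, so the lower bound of \cref{lem:marg} applies to the second sum. With~\eqref{eq:cheap}, its term for $v$ has expectation at least $\alpha y_{vq}\cdot\frac15\cdot p_q\cdot\frac{35}\alpha=7y_{vq}p_q$.
\end{proof}

\begin{lemma}\label{lem:rare}
If $q$ is rare, then $\E\,U_q\le1-\sum_u\Pr[\iota(u)\text{ hosts }q\text{ at }u]$.
\end{lemma}
\begin{proof}
Let $M$ be the number of heads $u$ such that $\iota(u)$ hosts $q$ at $u$, and let $F=\sum_u\varphi_{uq}(\iota(u))$. We always have $F\le32s_q\le1$. Thus $U_q=1-F$ if $M=0$, and $U_q=0$ if $M\ge1$. In both cases
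\[
U_q\le1-M+\binom M2-F+MF .
\]
It remains to show that the last three terms have nonpositive total expectation.

Let $\omega=\sum_{\{u,v\}}x_{uq}x_{vq}$, summed over unordered pairs of distinct heads, and let $\Phi=\sum_u\E_j\,\varphi_{uq}(j)$. Two independent uniform agents $j,j'$ host $q$ at different heads with probability $2\omega$. By symmetry, $a_{j'}(q)\ge a_j(q)$ holds on at least half of this event. Hence $\Phi\ge32\omega$.

\Cref{lem:marg} gives $\E\binom M2\le7\omega$ and $\E F\ge\frac9{20}\Phi$. No head contributes to both $M$ and $F$, so it also gives $\E[MF]\le7s_q\Phi\le\frac7{32}\Phi$. The total expectation of the three terms is therefore at most
\[
7\omega-\Big(\frac9{20}-\frac7{32}\Big)\Phi\le7\omega-\frac{37}5\omega\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \cref{lem:frac}]
The loads are bounded by \cref{lem:load}. Let $r$ be the number of rare items. Summing \cref{lem:common,lem:rare} over all items gives
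\[
\E\sum_qU_q\le r+\sum_u\E\,\sigma_u(\iota(u)).
\]
Scores in $B_u$ are at most $\mu_u$, and the other scores are at least $\mu_u$. Statement~1 of \cref{lem:marg} therefore gives
\begin{align*}
\E\,\sigma_u(\iota(u))-\mu_u
&\le\tfrac12\E_j(\sigma_u(j)-\mu_u)_+-\E_j(\mu_u-\sigma_u(j))_+\\
&=\bar\sigma_u-\mu_u-\tfrac12\E_j(\sigma_u(j)-\mu_u)_+\ \le\ \bar\sigma_u-\mu_u-\gamma_u .
\end{align*}
By the definition of the scores,
\[
r+\sum_u\bar\sigma_u=\sum_{q\text{ common}}p_q+\sum_{q\text{ rare}}(1-s_q)=\sum_qp_q .
\]
Hence $\E\sum_qU_q\le\val$. All quantities in Steps I--IV are sums over items and at most two agents or heads, so they can be computed in polynomial time.
\end{proof}

\begin{proof}[Proof of \cref{thm:exp}]
We may assume $b\le|\calQ|$, since $\val\le|\calQ|$. By \cref{lem:frac} we have $b\ge0$, and by Markov's inequality the unassigned amount is below $b+1$ with probability at least $1/(b+1)$. Sample until this happens.

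Now apply \cref{thm:st}. The heads are bins with price $0$ and sizes $a_{\iota(u)}(q)\le L$. One more bin, with price $1$ and size $0$, holds the unassigned fractions. This bin receives fewer than $b+1$ items, and every load is at most $2463L$.
\end{proof}

\section{Shared Crown Decomposition}\label{app:crown}

This section proves \cref{thm:crown}. We first construct the decomposition and then verify condition~4 of \cref{def:crown}.

\subsection{The construction}

\paragraph*{Step I: Decompose for the mean cost}
Let $w(v)=\lfloor|V|\,\bar c(v)\rfloor+1$ and $\lambda=31|V|$. Every $X\subseteq V$ satisfies
\[
|V|\,\bar c(X)\le w(X)\le|V|\,(\bar c(X)+1).
\]
In particular $w(V)\ge\lambda$, so \cref{thm:bcd} yields $C,H,R,\calR$ and $f$. In terms of $\bar c$, we have
\begin{itemize}
\item $\bar c(Q)<31$ for every $Q\in\comp(C)$,
\item $30\le\bar c(X)<93$ for every $X\in\calR$, and
\item $\bar c(u)+\bar c(f^{-1}(u))\ge30$ for every $u\in H$.
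\end{itemize}
The first two bounds give condition~1. The third gives condition~2, because $\bar c(V)\le k$.

Since $\bar c(u)\le1$, we can choose for every head $u$ an inclusion-minimal family $A_u\subseteq f^{-1}(u)$ with $\bar c(A_u)\ge29$. By minimality $\bar c(A_u)<60$. The families $A_u$ are pairwise disjoint.

\paragraph*{Step II: Plans}
Fix an agent $j$. A component $Q\in\comp(C)$ is
\begin{itemize}
\item \emph{expensive} if $c_j(Q)>6$,
\item \emph{closed} if it is not expensive and contains a part of $\calP_j$, and
\item \emph{open} otherwise.
\end{itemize}

Let $v$ be a vertex of an open component $Q$. The part of $\calP_j$ containing $v$ is connected and is not contained in $Q$. Since $N(Q)\subseteq H$, this part contains a head adjacent to $Q$. Charge $c_j(v)$ to such a head. A head is charged only by vertices of its own part, so its total charge is at most $1$.

Splitting each open component in proportion to its charges gives a fractional assignment to adjacent heads with loads at most $1$; a component of cost zero goes to $f(Q)$. By \cref{thm:st}, we can assign every open component to one adjacent head with loads at most $7$. Agent $j$ hosts the open components accordingly.

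Next, go through the heads in any order. Head $u$ \emph{adopts} adjacent closed components that were not adopted before, until it has adopted eight or none remain. Agent $j$ hosts these at $u$. We call $u$ \emph{full for $j$} if it adopted eight. A closed component that is never adopted is \emph{left}. By construction,
\begin{equation}\label{eq:full}
\text{if $u$ is not full for $j$, then no component adjacent to $u$ is left for $j$.}
\end{equation}

Agent $j$ detaches the expensive and the left components. For the others we set $a_j(Q)=c_j(Q)\le6$. At each head she hosts a cost of at most $7+8\cdot6=55$.

\paragraph*{Step III: Homes}
For $Q$ with $\bar a(Q)>0$, let $z_{uQ}=\E_j[a_j(Q)\one[o_j(Q)=u]]/\bar a(Q)$. If $\bar a(Q)=0$, put all of $Q$ on $f(Q)$. With sizes $\bar a(Q)\le6$, this fractional assignment has loads at most $55$. \Cref{thm:st} rounds it to an integral one with loads at most $61$.

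Now move every $Q\in A_u$ to $u$, and let $g$ be the resulting map. Since $\bar a\le\bar c$ on components, $\bar a(g^{-1}(u))\le61+60=121$. So we have an expansion instance that satisfies condition~3, and $A_u\subseteq g^{-1}(u)$ for every $u$.

\subsection{Counting the parts}

Let $e_Q=\Pr_j[Q\text{ is expensive for }j]$. Define the \emph{credit} of a head $u$ as
\[
\kappa_u=\frac12\,\E_j[\text{number of components adopted by $u$ for $j$}]
+\frac12\sum_{Q\in A_u}\E_j\big[c_j(Q)\,\one[Q\text{ is not left for }j]\big].
\]

\begin{lemma}\label{lem:budget}
$k\ge\bar c(R)+\sum_Qp_Q+\sum_u\kappa_u+2\sum_Qe_Q$.
\end{lemma}
\begin{proof}
Fix $j$. Let $n_Q$ be the number of parts of $\calP_j$ contained in the component $Q$, and let $m_Q$ be the $c_j$-cost of the vertices of $Q$ outside these parts. The parts not contained in a component cost at most $1$ each. Their number is therefore at least their total cost, which gives
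\[
k\ge c_j(R)+\sum_Q(n_Q+m_Q).
\]
We have $n_Q+m_Q\ge c_j(Q)$ for every $Q$, and $n_Q\ge1$ if $Q$ is closed. We claim that
\[
n_Q+m_Q\ge\one[\text{detached}]+\tfrac12\one[\text{adopted}]+\tfrac12c_j(Q)\one[\text{not left}]+2\cdot\one[\text{expensive}].
\]
The right-hand side equals $c_j(Q)/2$ for an open component, $(1+c_j(Q))/2$ for an adopted one, and $1$ for a left one. For an expensive component it equals $3+c_j(Q)/2$, which is less than $c_j(Q)$. So the claim holds in all four cases. Summing over $Q$ and averaging over $j$ proves the lemma, because the families $A_u$ are disjoint.
\end{proof}

\begin{lemma}\label{lem:credit}
$\sum_u(\kappa_u+\gamma_u)+2\sum_Qe_Q\ge|H|$.
\end{lemma}
\begin{proof}
Call a head \emph{poor} if $\kappa_u<1$, and let $u$ be poor. The first summand of $\kappa_u$ shows that $u$ is full for fewer than $k/4$ agents. By~\eqref{eq:full}, every component adjacent to $u$ is left for fewer than $k/4$ agents. In particular,
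\begin{equation}\label{eq:rareexp}
e_Q\ge\tfrac{31}{32}-\tfrac14>\tfrac12\qquad\text{for every rare component $Q$ adjacent to $u$.}
\end{equation}
A rare component in $A_u$ would thus contribute more than $\frac12\cdot6\cdot\frac12>1$ to $\kappa_u$. So all components in $A_u$ are common.

The second summand of $\kappa_u$ and $\bar c(A_u)\ge29$ give
\[
\sum_{Q\in A_u}\E_j\big[c_j(Q)\one[Q\text{ is left for }j]\big]>27 .
\]
A left component is detached and costs at most $6$. Hence $\sum_{Q\in A_u}p_Q>4$. Define
\[
X_u=\sum_{Q\text{ rare}}\Pr\nolimits_j[o_j(Q)=u],\qquad Y_u=\sum_{Q\text{ common},\ g(Q)=u}e_Q .
\]
Since $A_u\subseteq g^{-1}(u)$, we get $\bar\sigma_u\ge4-X_u$.

Next we bound $\mu_u$. If $u$ is not full for $j$, then by~\eqref{eq:full} the score $\sigma_u(j)$ is at most the number of common components with home $u$ that are expensive for $j$. This number has mean $Y_u$, so it exceeds $4Y_u$ for at most $k/4$ agents. Thus more than $k/2$ agents have score at most $4Y_u$, and $\mu_u\le4Y_u$. It follows that every poor head satisfies
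\[
\gamma_u\ge\tfrac12(4-X_u-4Y_u)\ge1-\tfrac12X_u-2Y_u .
\]

Finally, sum $\frac12X_u+2Y_u$ over the poor heads. A common component $Q$ contributes at most $2e_Q$, since it has only one home. A rare component $Q$ contributes only if it is adjacent to a poor head. It then contributes at most $\frac12(1-p_Q)\le\frac1{64}$, which is less than $2e_Q$ by~\eqref{eq:rareexp}. So the sum is at most $2\sum_Qe_Q$. Every head that is not poor has $\kappa_u\ge1$, and all credits and bonuses are nonnegative. The lemma follows.
\end{proof}

\begin{proof}[Proof of \cref{thm:crown}]
Conditions~1--3 were verified in the construction, which runs in polynomial time. \Cref{lem:budget,lem:credit} and $\bar c(R)\ge|\calR|$ give
\[
k\ge|\calR|+\sum_Qp_Q+|H|-\sum_u\gamma_u=|\calR|+|H|+\val .
\]
This is condition~4.
\end{proof}

\section{Applications to Connected Chore Division}\label{app:appl}

\begin{proof}[Proof of \cref{thm:main}]
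If $c_j(V)\le31\,T_j$ for some $j$, give $V$ to this agent and continue with the last paragraph of the proof. Otherwise all $T_j$ are positive. Divide each $c_j$ by $T_j$, so that the costs are normalized, and compute a shared crown decomposition by \cref{thm:crown}. Apply \cref{thm:exp} with $b=k-|H|-|\calR|$, which is allowed by conditions~2 and~4.

For each head $u$, agent $\iota(u)$ receives $u$ and the components assigned to $u$. This set is connected, as every such component is adjacent to $u$. By condition~3, it costs her at most $1+2500\cdot121<4\cdot10^5$.

Call the sets in $\calR$ and the unassigned components \emph{pieces}, and call the $k-|H|$ remaining agents \emph{free}. The pieces are connected and partition the remaining vertices. Their number is at most $|\calR|+b=k-|H|$. An agent \emph{accepts} a piece if it costs her at most $372=4\cdot93$. We verify Hall's condition for matching the pieces to free agents who accept them.
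\begin{itemize}
\item By condition~1, each piece is rejected by fewer than $k/4$ agents. It is thus accepted by more than $3k/4-k/30>k/2$ free agents. This settles all sets of at most $k/2$ pieces.
\item Since $c_j(V)\le k$, each agent rejects fewer than $k/372$ pieces. So every free agent accepts some piece from any set of more than $k/2$ pieces, and there are at least as many free agents as pieces.
\end{itemize}
A matching that covers all pieces therefore exists, and it completes the allocation.

Finally, suppose that $|V|\ge k$ and that some agent $j$ has an empty set. Then some other set has at least two vertices. Move a leaf of one of its spanning trees to $j$. That set stays connected, and the moved vertex costs $j$ at most $T_j$. Repeat until no set is empty.
\end{proof}

\begin{proof}[Proof of \cref{cor:mms}]
For existence, apply \cref{thm:main} to optimal partitions, with $T_j=\MMS_j$.

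For the algorithm, there are two trivial cases. If $|V|\le k$, give each vertex to a different agent; a single vertex costs agent $j$ at most $\MMS_j$. If some $c_j$ is identically zero, give everything to $j$.

Otherwise $\MMS_j\ge1$ for all $j$. For each agent, apply \cref{thm:three} to the positive weights $|V|\,c_j(v)+1$. The optimum for these weights is at most $|V|\,\MMS_j+|V|\le2|V|\,\MMS_j$. So every part of the computed partition has $c_j$-cost at most $6\,\MMS_j$. Apply \cref{thm:main} to these partitions, with $T_j$ equal to the largest cost of a part.
\end{proof}

\end{document}
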